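\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathcal W}
\newcommand{\CF}{\mathcal F}
\newcommand{\CP}{\mathcal P}
\newcommand{\CO}{\mathcal O}
\newcommand{\bW}{\mathbf W}
\newcommand{\bV}{\mathbf V}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fk}{\mathfrak k}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ot}{\otimes}
\newcommand{\wh}{\widehat}
\newcommand{\no}[1]{{:}#1{:}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[$\W_{1+\infty}$-algebras and Hankel matrices]{$\W_{1+\infty}$-algebras, Hankel matrices, and general linear groups}
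\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the irreducible $\N$-graded modules for the simple vertex algebra $\W_{1+\infty,-N}$, with $N$ any positive integer, and for the Gaiotto--Rap\v c\'ak algebras with one vanishing label at transcendental level.
First, we attach to every $N\times N$ matrix a family of bosonic Fock modules for $\W_{1+\infty,-N}$.
Second, we identify the Zhu algebra of $\W_{1+\infty,-N}$ with an explicit integral domain of dimension $2N$, whose associated graded algebra is the $C_2$-algebra.
Third, we list all irreducible modules and find each of them in a Fock module. For $N\ge2$ the list is larger than the known $2N$-parameter family.
Fourth, we show that the Zhu algebras of the Gaiotto--Rap\v c\'ak algebras above are algebras of deformed supersymmetric polynomials. Their irreducible modules are therefore labelled by the rational functions predicted by Proch\'azka and Rap\v c\'ak.
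\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to find all irreducible $\N$-graded modules for the vertex algebra $\W_{1+\infty}$ at negative integer central charge, and for a family of nonlinear deformations of it.
Let $\wh{\mathcal D}$ be the universal central extension of the Lie algebra of differential operators on the circle. Kac and Radul described its quasifinite highest weight modules in \cite{KR1}.
The vacuum module $M_c$ of central charge $c$ is a vertex algebra, and $\W_{1+\infty,c}$ denotes its simple quotient.
By \cite{FKRW}, $M_c$ is simple for $c\notin\Z$, while for a positive integer $N$ the algebra $\W_{1+\infty,N}$ is a $\W$-algebra of $\fgl_N$. In both cases the irreducible modules are known.

The classification problem for $c=-N$ goes back to \cite{KR2}. There Kac and Radul identified $\W_{1+\infty,-N}$ with the $\GL_N$-invariants of the rank $N$ $\beta\gamma$-system, and obtained irreducible modules by decomposing the Fock space.
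Wang solved the case $N=1$ in \cite{W}.
For general $N$, Adamovi\'c constructed a $2N$-parameter family of irreducible modules in \cite{A}.
Linshaw proved in \cite{L1} that the algebra has $N^2+2N$ strong generators, so that its highest weights form a closed subvariety of $\C^{N^2+2N}$.
To our knowledge, this variety has not been determined for any $N\ge2$.

The same question arises for the vertex algebras of Gaiotto and Rap\v c\'ak \cite{GR}, which depend on a level and on three nonnegative integer labels.
When one label is zero, they are affine cosets of $\W$-algebras of hook type. Creutzig and Linshaw \cite{CL2} proved that these cosets are generically simple and satisfy triality, and that apart from a Heisenberg factor they are quotients of the two-parameter algebra of \cite{L2}.
Proch\'azka and Rap\v c\'ak \cite{PR} predicted, from free field realizations, that the highest weights are described by certain rational functions.
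When two labels vanish one has the principal $\W$-algebras, whose Zhu algebras are known (see \cite{Ar}). For the parafermion algebra of $\mathfrak{sl}_2$, relations in the Zhu algebra were computed in \cite{DLY,ALY}. We know of no proof of the prediction for general labels $0,m,m+n$.

A similar classification is given in the work of Chen, Li, Tan and Wang \cite{CLTW} on equivariant quasi modules for the simple affine vertex algebra of $\mathfrak{sl}_\infty$.
They find all irreducible $\N$-graded modules on a Fock space with several flavors by giving each flavor its own spectral parameter.
The parameters break the Howe dual group to a Levi subgroup, and a Vandermonde argument separates the flavors.
Related constructions for $\wh{\mathcal D}$ appear in \cite{FKRW,KR2}.
Our construction at negative central charge resembles this scheme, with two differences.
The diagonal matrix of parameters becomes an arbitrary matrix, and its centralizer takes the place of the Levi subgroup.
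Moreover, there is no integrability condition to show that the resulting list is complete. Completeness will come from Howe duality itself: modulo derivatives, the determinantal relations among the $\GL_N$-invariants become the minors of a Hankel matrix, and these minors generate a prime ideal.

Our first main result is as follows. Highest weights for $\wh{\mathcal D}$ are recorded by power series $\Delta(x)$. The irreducible module $L(\Delta)$ is a $\W_{1+\infty,-N}$-module if and only if
\begin{equation}\label{intro}
\Delta(x)=\sum_{s\in\C}\Big(T_s(x)e^{sx}-N_s\frac{e^{sx}-1}{e^x-1}\Big),
\end{equation}
where the $N_s$ are nonnegative integers with sum $N$ and the $T_s$ are polynomials with $\deg T_s<N_s$ (so $T_s=0$ if $N_s=0$).
Adamovi\'c's family consists of the weights with all $T_s$ constant.

Our second main result concerns the Gaiotto--Rap\v c\'ak algebra with labels $0,m,m+n$ at a transcendental shifted level $\kappa$. We determine its Zhu algebra, and show that its irreducible $\N$-graded modules are in bijection with the rational functions
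\begin{equation}\label{psi}
\psi_{\lambda,\mu}(u)=\prod_{i=1}^{n+m}\frac{u-\lambda_i-\kappa+1}{u-\lambda_i}\ \prod_{a=1}^{m}\frac{u-\mu_a}{u-\mu_a-\kappa}
\qquad(\lambda\in\C^{n+m},\ \mu\in\C^m).
\end{equation}
These are functions of the form proposed in \cite{PR}. We do not treat algebraic values of $\kappa$, or the algebras with three nonzero labels.

We now describe the sections in turn.
In Section 2, we compute the $C_2$-algebra of a differential algebra of $\GL_m$-invariants. It is a ring of supersymmetric polynomials, and it supplies the upper bounds for both main results.

In Section 3, we twist bosonic Fock modules by an arbitrary matrix, and produce a highest weight vector for every weight of the form \eqref{intro}.

In Section 4, we compare these modules with the upper bound. This gives the Zhu algebra of $\W_{1+\infty,-N}$ (Theorem \ref{thm:zhu}) and the classification (Theorem \ref{thm:class}). The filtration used here, and the use of the two fundamental theorems of invariant theory, come from \cite{L1}.

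In Section 5, we treat the Gaiotto--Rap\v c\'ak algebras (Theorem \ref{thm:Y}). Following \cite{CL1,CL2} we pass to infinite level, but we take the quasi-classical limit in place of the free field limit. A spectral flow in one flavor then identifies the Zhu algebra with an algebra studied by Sergeev and Veselov \cite{SV}.

We write $\N$ for the set of nonnegative integers. Vertex algebras are over $\C$ unless another ring is named, and $\N$-graded modules are considered up to a shift of degree.

\section{Zhu algebras and Hankel matrices}

This section recalls two algebras attached to a graded vertex algebra, and computes one of them for a differential algebra of invariants.

\subsection{The Zhu algebra and the $C_2$-algebra}
Let $V=\bigoplus_{d\in\N}V_d$ be a graded vertex algebra with translation operator $\partial$.
Denote by $A(V)$ its Zhu algebra, by $[v]$ the image of $v\in V$, and by $F_dA(V)$ the image of $V_0\oplus\dots\oplus V_d$.
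The $C_2$-algebra is the graded commutative algebra
\[R(V)=V/\operatorname{span}\{(\partial u)_{-1}v\mid u,v\in V\}.\]
If $V$ is commutative, then $R(V)$ is the quotient of $V$ by the ideal generated by $\partial V$. We use the following facts (see \cite{Z,DK,ALY}).
\begin{enumerate}
\item[(Z1)] $A(V)$ acts by zero modes on the degree zero part of any $\N$-graded $V$-module. This gives a bijection between irreducible $\N$-graded $V$-modules and simple $A(V)$-modules. The images of strong generators of $V$ generate $A(V)$.
\item[(Z2)] There is a natural surjection of graded algebras $R(V)\to\gr A(V)$. If $V$ is freely generated, this is an isomorphism, and $R(V)$ is the polynomial algebra on the generators.
\end{enumerate}

\subsection{The Hankel ring}
For a positive integer $m$, let $H_m$ be the quotient of $\C[h_0,h_1,\dots]$ by the ideal of $(m+1)$-minors of the matrix $(h_{k+l})_{k,l\ge0}$.

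For $d\ge2m$, the maximal minors of the $(m+1)\times(d-m+1)$ Hankel matrix in $h_0,\dots,h_d$ generate a prime ideal. Its zero set is the closure of the set of sums of $m$ points of the cone over the rational normal curve of degree $d$ (see \cite{E,Co}). Letting $d$ grow, we obtain:

\begin{lem}\label{lem:hankel}
The homomorphism $H_m\to\C[\tau_1,\dots,\tau_m,s_1,\dots,s_m]$ given by $h_l\mapsto\sum_a\tau_as_a^l$ is injective.
\end{lem}

Let $\Lambda_p\ot\Lambda_m$ be the algebra of polynomials symmetric in $p$ variables $\lambda_i$ and, separately, in $m$ variables $\mu_a$.
The subalgebra $\Lambda_{p|m}$ of \emph{supersymmetric polynomials} is generated by the sums $\sum_i\lambda_i^r-\sum_a\mu_a^r$ for $r\ge1$.
By \cite{St}, it consists of those $f\in\Lambda_p\ot\Lambda_m$ with
\begin{equation}\label{super}
(\partial_{\lambda_1}+\partial_{\mu_1})f=0\quad\text{on the hyperplane }\lambda_1=\mu_1.
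\end{equation}
For $n\in\N$, let $\rho_{n,m}(d)$ be the dimension of the degree $d$ part of $\Lambda_{n+m|m}$. It is the number of partitions of $d$ whose $(n+m+1)$-st part is at most $m$ (see \cite{BR}).

\begin{dfn}
For $n\in\N$, let $\CP_{n,m}$ be the algebra of $\GL_m$-invariants in the differential polynomial algebra on $b_1,\dots,b_n$ and $\beta^a,\gamma^a$ $(1\le a\le m)$. Here $b_i$ is invariant of weight $i$, the $\beta^a$ and the $\gamma^a$ span the two vector representations, and the weights of $\beta^a$ and $\gamma^a$ add up to $n+1$.
\end{dfn}

\begin{prp}\label{prp:P}
We have $R(\CP_{n,m})\cong\C[b_1,\dots,b_n]\ot H_m$, where $h_l$ is the image of $\sum_a\beta^a\partial^l\gamma^a$. Furthermore, $\dim R(\CP_{n,m})_d=\rho_{n,m}(d)$.
\end{prp}

\begin{proof}
Set $q_{kl}=\sum_a\partial^k\beta^a\,\partial^l\gamma^a$.
By the first and second fundamental theorems for $\GL_m$ (see \cite{GW}), $\CP_{n,m}$ is generated by the $\partial^kb_i$ and the $q_{kl}$, and the ideal of relations is generated by the $(m+1)$-minors of $(q_{kl})$.
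The ideal generated by $\partial\CP_{n,m}$ is generated by the $\partial^kb_i$ with $k\ge1$ and by the elements $\partial q_{kl}=q_{k+1,l}+q_{k,l+1}$.
In the quotient we have $q_{kl}=(-1)^kq_{0,k+l}$. This proves the first assertion.

For the second, note that $\Lambda_{n+m|m}$ is generated by the coefficients of the expansion at $u=\infty$ of
\[\frac{\prod_i(u-\lambda_i)}{\prod_a(u-\mu_a)}=u^n+b_1u^{n-1}+\dots+b_n+\sum_a\frac{\tau_a}{u-\mu_a}.\]
The functions $b_i,\tau_a,\mu_a$ are algebraically independent, since the numerator is an arbitrary monic polynomial of degree $n+m$.
The coefficient of $u^{-l-1}$ is $\sum_a\tau_a\mu_a^l$, which has degree $n+1+l$.
By Lemma \ref{lem:hankel}, $\Lambda_{n+m|m}\cong\C[b_1,\dots,b_n]\ot H_m$ as graded algebras.
\end{proof}

\section{Bosonic Fock modules for $\W_{1+\infty,-N}$}

In this section and the next, $N$ is a fixed positive integer and $\W=\W_{1+\infty,-N}$. We recall the free field realization of $\W$ and then twist its Fock modules by a matrix.

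\subsection{The vertex algebra $\W$}
The Lie algebra $\wh{\mathcal D}$ is the central extension of the Lie algebra of differential operators on $\C[t,t^{-1}]$ by the cocycle
\[\Psi(f\partial_t^k,g\partial_t^l)=\frac{k!\,l!}{(k+l+1)!}\operatorname{Res}_tf^{(l+1)}g^{(k)}.\]
Set $J^l_k=-t^{k+l}\partial_t^l$ and $J^l(z)=\sum_kJ^l_kz^{-k-l-1}$.
The vertex algebra $M_c$ is freely generated by the fields $J^l$ $(l\in\N)$, where $J^l$ has weight $l+1$. Its modules are the restricted $\wh{\mathcal D}$-modules of central charge $c$ (see \cite{FKRW}).
With $D=t\partial_t$, the zero modes satisfy
\[\sum_{l\ge0}\frac{(e^x-1)^l}{l!}J^l_0=-e^{xD}.\]
For $\Delta(x)\in\C[[x]]$, let $L(\Delta)$ be the irreducible highest weight $\wh{\mathcal D}$-module of central charge $-N$ on whose highest weight vector $-e^{xD}$ acts as $\Delta(x)$.

Let $S_N$ be the $\beta\gamma$-system, with fields
\[\beta^a(z)=\sum_k\beta^a_kz^{-k-1},\qquad\gamma^a(z)=\sum_k\gamma^a_kz^{-k}\qquad(1\le a\le N),\]
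whose only nonzero commutators are $[\beta^a_k,\gamma^a_{-k}]=1$.
The following is due to Kac and Radul \cite{KR2} (see also \cite{L1}).

\begin{thm}\label{thm:KR}
The assignment $J^l\mapsto\sum_a\no{\beta^a\partial^l\gamma^a}$ gives an isomorphism from $\W$ onto $S_N^{\GL_N}$.
\end{thm}

\subsection{Fock modules twisted by a matrix}
Let $U$ be a module for the Weyl algebra generated by the $\beta^a_0$ and $\gamma^a_0$. Then
\[\CF(U)=\C[\beta^a_{-r},\gamma^a_{-r}\mid r\ge1,\ 1\le a\le N]\ot U\]
is an $\N$-graded $S_N$-module with degree zero part $U$.
For $X\in\fgl_N$, define fields $J^l_X(z)$ on $\CF(U)$ by $\sum_l\frac{(w-z)^l}{l!}J^l_X(z)=E^X(z,w)$, where
\begin{equation}\label{EX}
E^X(z,w)=\sum_{a,b}\big((w/z)^X\big)_{ab}\,\no{\beta^a(z)\gamma^b(w)}+\frac{\tr(w/z)^X-N}{z-w}
\end{equation}
and $(w/z)^X$ is the binomial series in $(w-z)/z$. Substituting $w=ze^x$ gives
\begin{equation}\label{modes}
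\begin{split}
\sum_{l,k}\frac{(e^x-1)^l}{l!}(J^l_X)_k\,z^{-k}
={}&\sum_{a,b}\sum_{k,r}\big(e^{(X-r)x}\big)_{ab}\,\no{\beta^a_k\gamma^b_r}\,z^{-k-r}\\
&-\tr\frac{e^{Xx}-1}{e^x-1}.
\end{split}
\end{equation}
In particular, $(J^l_X)_k$ lowers the degree by $k$.

\begin{prp}\label{prp:twist}
For every $X\in\fgl_N$, the assignment $J^l(z)\mapsto J^l_X(z)$ makes $\CF(U)$ an $\N$-graded $\W$-module, which we denote by $\CF^X(U)$.
\end{prp}

\begin{proof}
First let $X=\operatorname{diag}(s_1,\dots,s_N)$ with all $s_a\in\Z$.
The fields $z^{-s_a}\beta^a(z)$ and $z^{s_a}\gamma^a(z)$ satisfy the relations of $S_N$, so they define a second $S_N$-module structure on $\CF(U)$.
In any $S_N$-module we have $\no{\beta^a(z)\gamma^a(w)}=\beta^a(z)\gamma^a(w)-(z-w)^{-1}$.
Hence the field $\sum_a\no{\beta^a(z)\gamma^a(w)}$ of the second structure is $E^X(z,w)$, and Theorem \ref{thm:KR} gives the assertion for $X$.
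Since $\GL_N$ acts on the algebra of modes by automorphisms, the assertion also holds for all conjugates of such $X$. These conjugates are Zariski dense in $\fgl_N$.

For general $X$ we must check the commutation relations of $\wh{\mathcal D}$, and the vanishing of the iterated normally ordered products that represent elements of the kernel of $M_{-N}\to\W$.
Take one mode of one of these identities and apply it to a fixed vector.
By the grading, the result is a finite sum whose length is bounded independently of $X$, and it depends polynomially on $X$.
It vanishes on a Zariski dense set, so it vanishes for all $X$.
\end{proof}

\begin{dfnt}\end{dfnt}
\begin{dfn}
Let $\mathcal Z$ be the set of pairs $(P,T)$, where $P(u)=\prod_{a=1}^N(u-s_a)$ is a monic polynomial of degree $N$ and $T$ is a linear functional on $\C[u]/(P)$. For $(P,T)\in\mathcal Z$, set
\begin{equation}\label{DeltaPT}
\Delta_{P,T}(x)=T(e^{xu})-\sum_{a=1}^N\frac{e^{s_ax}-1}{e^x-1}.
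\end{equation}
\end{dfn}

Let $N_s$ be the multiplicity of $s$ as a root of $P$. As $T$ varies, $T(e^{xu})$ runs through the sums $\sum_sT_s(x)e^{sx}$ with $\deg T_s<N_s$. Thus the series $\Delta_{P,T}$ are exactly those in \eqref{intro}.

\begin{prp}\label{prp:hw}
For every $(P,T)\in\mathcal Z$, there are $X$ and $U$ such that the degree zero part of $\CF^X(U)$ contains a highest weight vector of weight $\Delta_{P,T}$.
\end{prp}

\begin{proof}
Identify $\C^N$ with the algebra $\C[u]/(P)$, and let $X$ be multiplication by $u$.
Let $U$ be the space of germs of holomorphic functions at $1\in\C[u]/(P)$. We let $\gamma^a_0$ act as the coordinate $y_a$ and $\beta^a_0$ as $\partial/\partial y_a$.
By \eqref{modes}, $-e^{xD}$ acts on $U$ as
\[\sum_a(e^{xX}y)_a\frac{\partial}{\partial y_a}-\tr\frac{e^{xX}-1}{e^x-1}.\]
Take $v(y)=\exp T(\log y)$, where the logarithm is computed in the commutative algebra $\C[u]/(P)$.
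For $f\in\C[u]$, the derivative of $v$ along the vector field $y\mapsto fy$ is $T(f)v$.
Hence $-e^{xD}v=\Delta_{P,T}(x)v$.
\end{proof}

For generic parameters, the Vandermonde argument of \cite[Section 5]{CLTW} gives a duality between $\W$ and the centralizer of $X$. This provides the characters of generic irreducible modules.

\begin{prp}
Let $X=\operatorname{diag}(s_1,\dots,s_N)$ with $s_a-s_b\notin\Z$ for $a\ne b$. Let $U=y^\tau\C[y_1^{\pm1},\dots,y_N^{\pm1}]$ with $\tau\in(\C\setminus\Z)^N$.
Then the weight spaces of the diagonal torus in $\CF^X(U)$ are the pairwise non-isomorphic irreducible modules
\[L\Big(\sum_a(\tau_a+c_a)e^{s_ax}-\sum_a\frac{e^{s_ax}-1}{e^x-1}\Big)\qquad(c\in\Z^N).\]
Each of them has graded dimension $\prod_{r\ge1}(1-q^r)^{-2N}$.
\end{prp}

\begin{proof}
Fix a vector and a power of $z$ in \eqref{modes}. Only finitely many terms act nontrivially, and their exponents $s_a-r$ are distinct.
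By the Vandermonde determinant, every $\W$-submodule is stable under each operator $\no{\beta^a_k\gamma^a_r}$.
These operators generate the torus invariants of the algebra of modes of $S_N$. As $\CF(U)$ is simple over the algebra of modes, each weight space is irreducible.
The weight space containing $y^{\tau+c}$ has that vector as its highest weight vector, and it has a basis indexed by the monomials in the $\beta^a_{-r},\gamma^a_{-r}$ with $r\ge1$. The highest weights are distinct for distinct $c$.
\end{proof}

\section{Classification of irreducible $\W_{1+\infty,-N}$-modules}

Our goal here is to show that Proposition \ref{prp:hw} accounts for every irreducible $\N$-graded $\W$-module. We begin with an upper bound.

\begin{lem}\label{lem:upper}
We have $\dim R(\W)_d\le\rho_{0,N}(d)$ for all $d\in\N$.
\end{lem}

\begin{proof}
Filter $S_N$ by the polynomial degree in the creation operators.
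The $(-1)$-product and $\partial$ make $\gr S_N$ the differential polynomial algebra on the $\beta^a$ and $\gamma^a$.
Since $\GL_N$ is reductive, Theorem \ref{thm:KR} gives $\gr\W=\CP_{0,N}$.
The symbols of the elements $(\partial u)_{-1}v$ with $u,v\in\W$ span a space containing the ideal generated by $\partial\CP_{0,N}$.
Thus $\gr R(\W)$ is a quotient of $R(\CP_{0,N})$, and Proposition \ref{prp:P} applies.
\end{proof}

Define $\omega_l\in F_{l+1}A(\W)$ by
\[\sum_l\omega_l\frac{x^l}{l!}=\sum_l\frac{(e^x-1)^l}{l!}[J^l].\]
By (Z1), the $\omega_l$ generate $A(\W)$.

The set $\mathcal Z$ is an affine space of dimension $2N$. As coordinates we take the coefficient $p_i$ of $u^{N-i}$ in $P$ $(1\le i\le N)$ and $t_l=T(u^l)$ $(0\le l<N)$. Grade $\C[\mathcal Z]$ by $\deg p_i=i$ and $\deg t_l=l+1$.
For every $l\in\N$, the function $T(u^l)$ is a homogeneous polynomial of degree $l+1$, linear in $t_0,\dots,t_{N-1}$.

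By Proposition \ref{prp:hw}, each point $(P,T)$ defines a character of $A(\W)$. These characters combine into a homomorphism
\[\varphi:A(\W)\to\C[\mathcal Z],\qquad\sum_l\varphi(\omega_l)\frac{x^l}{l!}=\Delta_{P,T}(x).\]
The polynomial $\varphi(\omega_l)$ has degree $l+1$, with leading form
\[\eta_l=T(u^l)-\frac1{l+1}\sum_as_a^{l+1}.\]

\begin{thm}\label{thm:zhu}
The homomorphism $\varphi$ is injective, and
\[R(\W)\cong\gr A(\W)\cong\C[\eta_l\mid l\in\N]\subset\C[\mathcal Z].\]
The Hilbert series of these graded algebras is $\sum_{k=0}^Nq^{k^2}\prod_{i=1}^k(1-q^i)^{-2}$.
\end{thm}

\begin{proof}
Give $h_l$ weight $l+1$, and choose a set $\mathcal B$ of monomials in the $h_l$ which is a basis of $H_N$. By Proposition \ref{prp:P}, $\mathcal B$ has $\rho_{0,N}(d)$ elements of weight $d$.
For $b\in\mathcal B$, let $b(\omega)$ and $b(\eta)$ be obtained by substituting $\omega_l$ (in increasing order of $l$) and $\eta_l$ for $h_l$.

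We claim that the $b(\eta)$ are linearly independent.
The term of $b(\eta)$ of highest degree in $t_0,\dots,t_{N-1}$ is the monomial $b$ evaluated at $h_l=T(u^l)$.
So a nontrivial relation among the $b(\eta)$ would give one among these evaluations.
Restrict to polynomials $P$ with simple roots. There $T(u^l)=\sum_a\tau_as_a^l$ with arbitrary $\tau_a$, and the relation contradicts Lemma \ref{lem:hankel}. This proves the claim.

Since $b(\eta)$ is the leading form of $\varphi(b(\omega))$, the claim, Lemma \ref{lem:upper} and (Z2) give
\[\dim\varphi(F_dA(\W))\ge\sum_{e\le d}\rho_{0,N}(e)\ge\sum_{e\le d}\dim R(\W)_e\ge\dim F_dA(\W).\]
Hence all these inequalities are equalities.
It follows that $\varphi$ is injective and that $R(\W)\cong\gr A(\W)$. Moreover, the $b(\omega)$ of weight at most $d$ form a basis of $F_dA(\W)$, so $\gr\varphi$ is injective, with image generated by the $\eta_l$.
Finally, $\rho_{0,N}(d)$ counts the partitions of $d$ whose Durfee square has side at most $N$. This gives the Hilbert series.
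\end{proof}

\begin{lem}\label{lem:finite}
The algebra $\C[\mathcal Z]$ is a finite module over $\varphi(A(\W))$. In particular, $A(\W)$ is a finitely generated commutative domain of dimension $2N$.
\end{lem}

\begin{proof}
Suppose that all $\eta_l$ vanish at $(P,T)$, and write $T(e^{xu})=\sum_sT_s(x)e^{sx}$. Then
\[\sum_sxT_s(x)e^{sx}=\sum_sN_se^{sx}-N.\]
Exponentials with distinct exponents are linearly independent over $\C[x]$.
For $s\ne0$ we get $xT_s(x)=N_s$, so $N_s=0$. Then $P=u^N$ and $T=0$.
Thus the homogeneous polynomials $\eta_l$ have only the origin as a common zero, so $\C[\mathcal Z]$ is finite over the algebra they generate.
By induction on the degree, the same module generators work over $\varphi(A(\W))$. Finite generation follows from the Artin--Tate lemma.
\end{proof}

We can now prove the first main result.

\begin{thm}\label{thm:class}
The irreducible $\N$-graded $\W_{1+\infty,-N}$-modules are exactly the modules $L(\Delta)$ with
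\[\Delta(x)=\sum_{s\in\C}\Big(T_s(x)e^{sx}-N_s\frac{e^{sx}-1}{e^x-1}\Big),\qquad N_s\in\N,\quad\sum_sN_s=N,\quad\deg T_s<N_s.\]
Each of them is a subquotient of some $\CF^X(U)$. Two families $(N_s,T_s)_{s\in\C}$ give isomorphic modules if and only if they give the same polynomial $T_{s-1}-T_s-N_s$ for every $s$.
\end{thm}

\begin{proof}
By (Z1) and Lemma \ref{lem:finite}, the irreducible $\N$-graded modules correspond to the characters of $A(\W)$. The character sending $\sum_l\omega_lx^l/l!$ to $\Delta(x)$ corresponds to $L(\Delta)$.
By Theorem \ref{thm:zhu} and Lemma \ref{lem:finite}, $A(\W)\subset\C[\mathcal Z]$ is an integral extension. So every character is evaluation at a point $(P,T)$ of $\mathcal Z$.
Together with Proposition \ref{prp:hw}, this proves the first two assertions. The third follows from the identity
\[(e^x-1)\Delta(x)-N=\sum_s\big(T_{s-1}(x)-T_s(x)-N_s\big)e^{sx}.\qedhere\]
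\end{proof}

\begin{rem}
Only finitely many $T_s$ are nonzero, so the last assertion shows that the module determines each $T_s$ up to a constant.
The modules of \cite{A} are those with all $T_s$ constant. For $N=1$ there are no others, in agreement with \cite{W}. For $N\ge2$ there are others, for instance the module with
\[\Delta(x)=xe^{sx}-N\frac{e^{sx}-1}{e^x-1}.\]
In Proposition \ref{prp:hw} it is obtained from a matrix $X$ with a single Jordan block.
\end{rem}

\section{Classification of irreducible modules for Gaiotto--Rap\v c\'ak algebras}

Throughout this section, $m\ge1$ and $n\ge0$ are integers and $\kappa\in\C$ is transcendental over $\Q$. We use Proposition \ref{prp:P} to embed the Zhu algebra of a coset in a polynomial algebra, and then determine the image.

\subsection{The coset $Y^\kappa_{n,m}$}
Let $V^\kappa(\fgl_r)$ be the universal affine vertex algebra for the form
\[(a,b)=(\kappa-r)\tr(ab)+\tr(a)\tr(b).\]
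For a direct sum of general linear Lie algebras, take the tensor product of these.

For $n\ge1$, let $\bW$ be the $\W$-algebra obtained from $V^\kappa(\fgl_{n+m})$ and a nilpotent element of Jordan type $(n,1^m)$. We use the even good grading with degree zero part $\fl=\fgl_{m+1}\oplus\fgl_1^{\,n-1}$, and we set $\bV=V^\kappa(\fl)$.
The rows of $\fgl_{m+1}$ are numbered $0,1,\dots,m$, and the rows $1,\dots,m$ give a subalgebra $V^{\kappa-1}(\fgl_m)$ of $\bV$.

For $n=0$, let $\fl=\fgl_m$ and $\bW=\bV=V^\kappa(\fgl_m)\ot S_m$. The currents $E_{ab}+\no{\gamma^a\beta^b}$ generate a subalgebra $V^{\kappa-1}(\fgl_m)$.

We need three standard facts. For $n=0$ they follow directly from the definitions.
\begin{enumerate}
\item[(W1)] The algebra $\bW$ is freely generated by the currents of $V^{\kappa-1}(\fgl_m)$ and by fields $b_i,\beta^a,\gamma^a$ with the weights and $\GL_m$-types of the variables of $\CP_{n,m}$. The Miura homomorphism $\bW\to\bV$ preserves weights and these currents \cite{KW}.
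\item[(W2)] Let $\CO$ be the localization of $\Q[\hbar]$ at $\hbar=0$. Rescaled generators freely generate a vertex algebra $\bW_\hbar$ over $\CO$, which becomes $\bW$ under $\hbar\mapsto1/\kappa$. The quotient $\bW_0=\bW_\hbar/\hbar\bW_\hbar$ is commutative. For its Poisson bracket $\hbar^{-1}[\,\cdot\,{}_\lambda\,\cdot\,]$, the currents $j_a=\hbar a$ $(a\in\fgl_m)$ satisfy $\{j_a\,{}_\lambda\,j_b\}=j_{[a,b]}+\lambda\tr(ab)$ \cite{DK}. For $n=0$, the rescaled generators are $j_a$, $\hbar\beta^a$ and $\gamma^a$.
\item[(W3)] For $n\ge1$, $A(\bW)$ is the finite $\W$-algebra with its Kazhdan filtration \cite{DK}. It contains $Z(\fgl_{n+m})$ in its center, with the elements of degree at most $d$ lying in $F_d$. The map $A(\bW)\to A(\bV)=U(\fl)$ restricts on $Z(\fgl_{n+m})$ to the Harish-Chandra homomorphism into $Z(\fl)$, up to translation by a character of $\fl$ \cite{BK,Ge}. For $n=0$, $A(\bW)$ is the tensor product of $U(\fgl_m)$ and a Weyl algebra, and $Z(\fgl_{n+m})$ means the center of the first factor.
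\end{enumerate}

\begin{dfn}
Let $Y=Y^\kappa_{n,m}$ be the commutant of $V^{\kappa-1}(\fgl_m)$ in $\bW$.
\end{dfn}

This is the Gaiotto--Rap\v c\'ak algebra with labels $0,m,m+n$. In the notation of \cite{CL2}, it is the tensor product of $\mathcal C^\kappa(n,m)$ with a rank one Heisenberg algebra.

\subsection{The quasi-classical limit}

\begin{prp}\label{prp:limit}
The maps $R(Y)\to R(\bW)$ and $A(Y)\to A(\bW)$ are injective. Furthermore, $R(Y)\cong\gr A(Y)$ and $\dim R(Y)_d=\rho_{n,m}(d)$.
\end{prp}

\begin{proof}
For $a\in\fgl_m$ and $r\ge0$, the operator $a(r)=\hbar^{-1}(j_a)_r$ preserves $\bW_\hbar$. This defines an action of $\fgl_m[t]$ on $\bW_\hbar$, and an action by derivations on $\bW_0$.
Denote the invariants by $Y_\hbar$ and $Y_0$. Since $\C$ is flat over $\CO$, we have $Y=Y_\hbar\ot_\CO\C$.

(A) \emph{Structure of $Y_0$.}
Set $\fk=t\fgl_m[t]$, and let $K$ be the prounipotent group of matrices $g(t)$ over $\Q[[t]]$ with $g(0)=1$.
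By (W2), the subalgebra of $\bW_0$ generated by the $\partial^kj_a$ is the algebra of functions on formal connections, with $K$ acting by gauge transformations.
The action of $K$ on formal connections is simply transitive.
Hence $\bW_0\cong\Q[K]\ot\bW_0^K$ as a $K$-module, and restriction to the zero connection gives an isomorphism
\begin{equation}\label{restrict}
\bW_0^K\cong\bW_0/(\partial^kj_a\mid k\in\N,\ a\in\fgl_m).
\end{equation}
Taking $\GL_m$-invariants, we find that $Y_0$ is the rational form of the differential algebra $\CP_{n,m}$.
We also find that $H^1(\fk,\bW_0)=0$, where cohomology is computed with the graded dual $\fk^*$.

(B) \emph{Lifting of invariants.}
The complex $(\bigwedge^\bullet\fk^*\ot\bW_\hbar)^{\GL_m}$ is a direct sum, over the weights, of complexes of free $\CO$-modules of finite rank. (For $n=0$, invariance under the center of $\GL_m$ bounds the number of factors $\gamma^a$.)
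Its reduction modulo $\hbar$ has zero $H^1$ by (A), so by Nakayama's lemma its own $H^1$ is zero.
The long exact sequence now gives $Y_\hbar/\hbar Y_\hbar=Y_0$, and hence $R(Y_\hbar)/\hbar R(Y_\hbar)=R(Y_0)$.

(C) \emph{Injectivity of $R(Y_0)\to R(\bW_0)$.}
Lift the generators $b_i,\beta^a,\gamma^a$ through \eqref{restrict} to elements $\hat b_i,\hat\beta^a,\hat\gamma^a$ of $\bW_0^K$.
This change of generators is triangular with respect to the weight. So these elements and the $j_a$ freely generate $\bW_0$, and they are algebraically independent in $R(\bW_0)$.

Let $\{e_c\}$ and $\{e^c\}$ be bases of $\fgl_m$ dual under the trace form, and set
\[\nabla v=\partial v-\sum_cj_{e^c}\,e_c(0)v.\]
We have $[a(r),\partial]=r\,a(r-1)$, $a(1)j_b=\tr(ab)$ and $a(r)j_b=0$ for $r\ge2$. It follows that $\nabla$ preserves $\bW_0^K$. It also commutes with $\GL_m$, and it corresponds to $\partial$ under \eqref{restrict}.

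Hence the generator $h_l$ of $R(Y_0)$ in Proposition \ref{prp:P} is represented by $\sum_a\hat\beta^a\nabla^l\hat\gamma^a$.
Its image in $R(\bW_0)$ is $\hat\beta\,\mathbf j^{\,l}\hat\gamma$, where $\mathbf j$ is an $m\times m$ matrix whose entries are, up to sign, the $m^2$ independent currents.
Specializing $\mathbf j$ to a diagonal matrix and using Lemma \ref{lem:hankel}, we see that $R(Y_0)=\Q[\hat b_1,\dots,\hat b_n]\ot H_m$ (with $H_m$ taken over $\Q$) embeds in $R(\bW_0)$.

(D) \emph{Conclusion.}
The $\CO$-module $R(Y_\hbar)_d$ is finitely generated, and $R(\bW_\hbar)_d$ is free.
By (B) and (C), a minimal generating set of $R(Y_\hbar)_d$ has $\rho_{n,m}(d)$ elements, and their images in $R(\bW_\hbar)_d$ are linearly independent modulo $\hbar$.
Thus $R(Y_\hbar)_d$ is free of that rank and embeds in $R(\bW_\hbar)_d$. Extending scalars to $\C$ gives the assertions on $R(Y)$.

Finally, by (Z2) the injection $R(Y)\to R(\bW)\cong\gr A(\bW)$ factors through the surjection $R(Y)\to\gr A(Y)$.
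So this surjection is an isomorphism and $\gr A(Y)\to\gr A(\bW)$ is injective. Hence $A(Y)\to A(\bW)$ is injective.
\end{proof}

\subsection{Spectral flow in one flavor}
Consider $\fgl_r$ with rows numbered $m-r+1,\dots,m$. A highest weight $(\nu_i)$ has Harish-Chandra parameters $\nu_i-i$.
For each summand $\fgl_1$ in $\fl=\fgl_{m+1}\oplus\fgl_1^{\,n-1}$, we take as parameter the eigenvalue plus a constant.
In this way a highest weight of $\fl$ has $n+m$ parameters, which we denote by $\lambda$.
By (W3), the constants can be chosen so that $Z(\fgl_{n+m})$ acts through the symmetric polynomials in $\lambda$.
We write $\mu=(\mu_1,\dots,\mu_m)$ for the parameters of the copy of $\fgl_m$ coming from $V^{\kappa-1}(\fgl_m)$.

Let $\nu$ be a highest weight of $\fl$ with $\nu_i-\nu_j\notin\Z$ for $1\le i<j\le m$.
Let $U_\nu$ be the Verma module for $\fl$ of highest weight $\nu$, tensored with $\C[\gamma^1_0,\dots,\gamma^m_0]$ if $n=0$. It is an $A(\bV)$-module.
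As a $\fgl_m$-module, $U_\nu$ has the character of the sum of the Verma modules of highest weights $(\nu_1+c_1,\dots,\nu_m+c_m)$ for $c\in\N^m$. These are simple and have distinct central characters.
So for each $c\in\N^m$, $U_\nu$ contains a $\fgl_m$-highest weight vector $v_c$ with parameters
\begin{equation}\label{vc}
\mu_a=\lambda_a+c_a\qquad(1\le a\le m).
\end{equation}

\begin{lem}\label{lem:inv}
The algebra $A(\bW)^{\GL_m}$ is generated by $Z(\fgl_{n+m})$ and $Z(\fgl_m)$. As a filtered algebra, it is isomorphic to $\Lambda_{n+m}\ot\Lambda_m$.
\end{lem}

\begin{proof}
The pairs $(\lambda,\mu)$ in \eqref{vc} are Zariski dense. Hence the two centers generate a copy of $\Lambda_{n+m}\ot\Lambda_m$, in which the polynomials of degree at most $d$ lie in $F_d$.
On the other hand, $\gr A(\bW)^{\GL_m}=R(\bW)^{\GL_m}$ by (Z2). By the first fundamental theorem and the Cayley--Hamilton identity, this algebra is generated by
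\[b_i\quad(1\le i\le n),\qquad\beta\,\mathbf j^{\,l}\gamma\quad(0\le l<m),\qquad\tr\mathbf j^{\,r}\quad(1\le r\le m).\]
Their weights are $1,\dots,n+m$ and $1,\dots,m$. The lemma follows by comparing dimensions.
\end{proof}

Let $\varepsilon_m$ denote the coordinate vector of $\lambda_m$ or of $\mu_m$.

\begin{dfn}
Let $\Lambda^\kappa_{n+m|m}$ be the algebra of those $f\in\Lambda_{n+m}\ot\Lambda_m$ with
\begin{equation}\label{glue}
f(\lambda+\kappa\varepsilon_m,\ \mu+(\kappa-1)\varepsilon_m)=f(\lambda,\mu)\quad\text{whenever }\lambda_m=\mu_m.
\end{equation}
\end{dfn}

Up to an affine change of variables, this is the algebra of deformed shifted supersymmetric polynomials of \cite{SV}.

\begin{lem}\label{lem:glue}
The image of $A(Y)$ in $A(\bW)^{\GL_m}=\Lambda_{n+m}\ot\Lambda_m$ lies in $\Lambda^\kappa_{n+m|m}$.
\end{lem}

\begin{proof}
Let $M$ be the $\N$-graded $\bV$-module induced from $U_\nu$, and let $\theta$ be the current of $E_{mm}$ in $V^{\kappa-1}(\fgl_m)$.
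Let $\widetilde M$ be the spectral flow of $M$ along $\theta$, defined by the $\Delta$-operator of \cite{Li}.
If a generating field $a$ of $\bV$ satisfies $\theta_0a=\delta a$, then its mode $a_r$ acts on $\widetilde M$ as $a_{r+\delta}$ does on $M$. In addition, the zero mode of a diagonal current $a$ is increased by $(\theta,a)$.
Elements of $Y$ are annihilated by all $\theta_r$ with $r\ge0$, so they act on $M$ and on $\widetilde M$ by the same operators.

We have $\delta\ge-1$ for all generating fields. We have $\delta\ge0$ for the zero modes that create $U_\nu$ from its highest weight vector $v_0$.
Therefore adding $\theta_0-\nu_m$ to the degree makes $\widetilde M$ an $\N$-graded module.

Now take $c$ with $c_m=0$. Then $v_c$ has degree zero in both $M$ and $\widetilde M$. It is obtained from $v_0$ by creation zero modes not involving the index $m$, and these are unchanged by the flow.
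For $j\ne m$, the zero mode of $E_{mj}$ on $\widetilde M$ is the mode $(E_{mj})_1$ of $M$, which annihilates $U_\nu$.
So in $\widetilde M$, the vectors $v_0$ and $v_c$ are highest weight vectors for $\fl$ and for $\fgl_m$ respectively, once the row $m$ is moved from the last place of its block to the first.

We compute the new parameters. For $V^\kappa(\fgl_r)$, the flow adds $1$ to every entry of the weight and a further $\kappa-r$ to the entry in row $m$.
The reordering lowers the number of row $m$ by $r-1$ and raises the numbers of the other rows by $1$.
So the parameter of row $m$ increases by $1+(\kappa-r)+(r-1)=\kappa$, and the other parameters are unchanged.

Apply this to the block of $\fl$ containing row $m$, and to $V^{\kappa-1}(\fgl_m)$.
An element of $A(Y)$ with image $f$ acts on $v_c\in M$ as $f(\lambda,\mu)$. It acts on $v_c\in\widetilde M$ as $f(\lambda+\kappa\varepsilon_m,\mu+(\kappa-1)\varepsilon_m)$.
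These two scalars are equal. The pairs \eqref{vc} with $c_m=0$ are Zariski dense in the hyperplane $\lambda_m=\mu_m$, so \eqref{glue} holds.
\end{proof}

\subsection{Irreducible $Y^\kappa_{n,m}$-modules}
Define $p_r\in\Lambda_{n+m}\ot\Lambda_m$ for $r\ge1$ by
\begin{equation}\label{pr}
\sum_{r\ge1}p_r\frac{x^{r-1}}{(r-1)!}=\sum_i\frac{e^{\lambda_ix}-1}{e^{\kappa x}-1}-\sum_a\frac{e^{\mu_ax}-1}{e^{(\kappa-1)x}-1}.
\end{equation}
The shift in \eqref{glue} changes the right side by $e^{\lambda_mx}-e^{\mu_mx}$, so $p_r\in\Lambda^\kappa_{n+m|m}$.
With $\hbar=1/\kappa$, the leading form of $p_r$ is a nonzero multiple of
\begin{equation}\label{lead}
\sum_i\lambda_i^r-(1-\hbar)^{-1}\sum_a\mu_a^r.
\end{equation}
Our second main result is the following.

\begin{thm}\label{thm:Y}
Let $m\ge1$ and $n\ge0$, and let $\kappa$ be transcendental.
\begin{enumerate}
\item[(a)] We have $A(Y^\kappa_{n,m})\cong\Lambda^\kappa_{n+m|m}=\C[p_r\mid r\ge1]$. The $C_2$-algebra of $Y^\kappa_{n,m}$ is isomorphic to the algebra generated by the polynomials \eqref{lead}.
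\item[(b)] The irreducible $\N$-graded $Y^\kappa_{n,m}$-modules are in bijection with the rational functions $\psi_{\lambda,\mu}(u)$ in \eqref{psi}. The module attached to $\psi_{\lambda,\mu}$ has a one-dimensional degree zero part, on which $p_r$ acts as $p_r(\lambda,\mu)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Taking the top degree terms in \eqref{glue}, we see that the leading form $f$ of an element of $\Lambda^\kappa_{n+m|m}$ satisfies
\[(\partial_{\lambda_m}+(1-\hbar)\partial_{\mu_m})f=0\quad\text{on the hyperplane }\lambda_m=\mu_m.\]
In each degree $d$ this is a linear system over $\Q[\hbar]$, which reduces to \eqref{super} at $\hbar=0$.
For transcendental $\hbar$ its rank is at least its rank at $\hbar=0$. Hence the degree $d$ part of $\gr\Lambda^\kappa_{n+m|m}$ has dimension at most $\rho_{n,m}(d)$.

By Proposition \ref{prp:limit} and Lemmas \ref{lem:inv} and \ref{lem:glue}, the space $F_dA(Y)$ has dimension $\sum_{e\le d}\rho_{n,m}(e)$. It embeds in the part of $\Lambda^\kappa_{n+m|m}$ of degree at most $d$.
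So $A(Y)=\Lambda^\kappa_{n+m|m}$ as filtered algebras.

At $\hbar=0$ the polynomials \eqref{lead} generate $\Lambda_{n+m|m}$. For transcendental $\hbar$, their products of degree $d$ therefore span a space of dimension at least $\rho_{n,m}(d)$.
Thus they generate $\gr A(Y)\cong R(Y)$, and the $p_r$ generate $A(Y)$.

(b) Suppose that all the polynomials \eqref{lead} vanish at $(\lambda,\mu)$. Let $s\ne0$ occur $k$ times among the $\lambda_i$ and $l$ times among the $\mu_a$.
The Vandermonde determinant gives $k(1-\hbar)=l$, so $k=l=0$.
Hence the origin is the only common zero. As in Lemma \ref{lem:finite}, $\Lambda_{n+m}\ot\Lambda_m$ is finite over $A(Y)$.
So every simple $A(Y)$-module is given by evaluation at a pair $(\lambda,\mu)$.

Clear the denominators in \eqref{pr}. We find that two pairs give the same character if and only if they give the same sum
\[\sum_i\big(e^{(\lambda_i+\kappa-1)x}-e^{\lambda_ix}\big)+\sum_a\big(e^{\mu_ax}-e^{(\mu_a+\kappa)x}\big).\]
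The coefficient of $e^{sx}$ in this sum is the order of $\psi_{\lambda,\mu}$ at $u=s$. Since $\psi_{\lambda,\mu}(\infty)=1$, the sum and the rational function determine each other. Now (b) follows from (Z1).
\end{proof}

\end{document}
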